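# Global rough solutions of the cubic Boussinesq equation: a short proof without Bourgain spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah and Linares proved that the defocusing cubic Boussinesq equation on the line is globally well-posed in $H^s$ for $2/3<s<1$, with a polynomial growth bound. We give a short, self-contained proof that uses the local conservation laws for energy and momentum and one linear Strichartz estimate. The same proof covers every $1/2<s<1$ and gives a smaller growth exponent.

## 1. Introduction

We consider real- or complex-valued solutions on the line of
$$
u_{tt}-u_{xx}+u_{xxxx}-(|u|^2u)_{xx}=0,\qquad u(0)=\phi,\quad u_t(0)=\psi_x, \tag{1}
$$
with $(\phi,\psi)\in H^s\times H^{s-1}$. As usual, a solution means a solution of the Duhamel integral equation. Put
$$
\mathcal N_s(T)=\sup_{0\le t\le T}\Big(\|u(t)\|_{H^s}^2+\|(-\Delta)^{-1/2}u_t(t)\|_{H^{s-1}}^2\Big).
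$$

**Previous results.** For $s=1$, global well-posedness follows from the local theory of Linares [11] and conservation of energy. The main theorem of Farah and Linares [7, Theorem 1.2] states that (1) is globally well-posed for $2/3<s<1$, with
$$
\mathcal N_s(T)\le C(1+T)^{\frac{1-s}{6s-4}+}. \tag{2}
$$
Their proof uses the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [3]. Farah and Wang [8] extended the same argument to higher odd powers. We know of no other proof, and of no larger range of $s$ for (1).

The last display of the proof in [7] (arXiv version) bounds $\mathcal N_s(T)$ with twice the exponent in (2), and the same happens in [8]. We prove (2) as stated, and somewhat more.

**Theorem.** *Let $1/2<s<1$. For every $(\phi,\psi)\in H^s\times H^{s-1}$, problem (1) has a unique solution $u\in C([0,\infty);H^s)$. For each $T$, the map from the data to $u\in C([0,T];H^s)$ is Lipschitz on bounded sets. For every $\eta>0$,*
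$$
\mathcal N_s(T)\le C(1+T)^{\frac{1-s}{2s}+\eta},
$$
*where $C$ depends only on $s$, $\eta$, $\|\phi\|_{H^s}$ and $\|\psi\|_{H^{s-1}}$.*

Since $2s>6s-4>0$ for $2/3<s<1$, this contains the Farah–Linares theorem, including (2).

**What is new.** The range $1/2<s\le 2/3$ and the exponent are new, but our main purpose is to simplify the proof. The argument in [7] needs:

- Bourgain spaces, with their linear and trilinear estimates;
- an interpolation lemma and a second local theory for the operator $I$;
- two refined bilinear Strichartz lemmas;
- a six-case dyadic analysis of a quadrilinear multiplier.

We use none of these. We split the solution into a low-frequency and a high-frequency part and prove two estimates.

1. The energy of the low part changes only where the high part overlaps the solution (Lemma 2). This follows from Taylor's formula and Hölder's inequality.
2. If the energy of the low part is nearly conserved locally, then that overlap is small, because the high part travels faster (Lemma 3). This follows from integrating the momentum identity against a weight.

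Alternating the two estimates finitely many times proves the theorem. Beyond basic facts about Sobolev spaces, the only outside inputs are van der Corput's lemma and the Hardy–Littlewood–Sobolev inequality.

**Sources of the ideas.** Using the energy of a smoothed solution goes back to Bourgain [1] and to [3]. Lemma 3 is an interaction Morawetz argument [4], in the bilinear form of Planchon and Vega [13] and Ifrim and Tataru [9]. Weighted momentum identities for Boussinesq equations appear in [12]. The pairing of low-frequency energy density with high-frequency momentum also appears in the recent preprint [6] on Schrödinger equations in the plane. Induction on frequency to obtain long-time Strichartz bounds is due to Dodson [5]. Lemma 1 is the Christ–Kiselev argument [2].

## 2. Preliminaries

Write $f(u)=|u|^2u$, $a\cdot b=\operatorname{Re}(a\bar b)$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $D=-i\partial_x$. The *spectrum* of a function is the support of its Fourier transform in $x$. Space-time norms are taken over $J\times\mathbb R$, where $J$ is a compact interval with left endpoint $t_0$.

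### Local theory

Let $\mathcal R=\partial_x\langle D\rangle^{-1}$ and $A(u,p)=\partial_x\langle D\rangle(p,u)$. Problem (1) is equivalent to the following system for $U=(u,p)$:
$$
U_t=AU+(0,\mathcal Rf(u)),\qquad U(0)=(\phi,\langle D\rangle^{-1}\psi). \tag{3}
$$
In these variables $\mathcal N_s(T)=\sup_{[0,T]}\|U\|_{H^s}^2$.

The group $e^{tA}$ is unitary on $H^s\times H^s$, the operator $\mathcal R$ is bounded, and $H^s$ is an algebra because $s>1/2$. The contraction principle therefore gives a unique maximal solution, continuous in $H^s$, which continues as long as $\|U\|_{H^s}$ stays bounded. By Gronwall's inequality, solutions obeying a common bound on $[0,T]$ depend Lipschitz continuously on their data. So only the a priori bound needs proof.

### The Strichartz estimate

Set $\|W\|_S=\|W\|_{L^\infty_tL^2_x}+\|W\|_{L^4_tL^\infty_x}$. If $Z$ has spectrum in $|\xi|\ge1$, then, uniformly in $J$,
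$$
\|e^{tA}Z\|_S\lesssim\|Z\|_2. \tag{4}
$$
This is classical [10], and we recall why. The sum and difference of the two components evolve by $e^{\pm it\omega(D)}$, where $\omega(\xi)=\xi\langle\xi\rangle$. For $|\xi|\ge1$ we have $|\omega''|=|\xi|(3+2\xi^2)\langle\xi\rangle^{-3}\ge1$. Van der Corput's lemma thus bounds the kernel of $e^{it\omega(D)}\mathbf 1_{1\le|D|\le K}$ by $C|t|^{-1/2}$, uniformly in $K$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give (4).

**Lemma 1.** *Let $\Gamma:J\to L^2\times L^2$ have spectrum in $|\xi|\ge1$. Suppose that $\|\Gamma(t_2)-\Gamma(t_1)\|_2^2\le\int_{t_1}^{t_2}\theta$ for all $t_1<t_2$, where $0\le\theta\in L^1(J)$. Then*
$$
\|e^{tA}\Gamma(t)\|_S\lesssim\|\Gamma(t_0)\|_2+\Big(\int_J\theta\Big)^{1/2}.
$$

*Proof.* Normalize $\int_J\theta=1$. By repeated bisection, cut $J$ into $2^n$ intervals on each of which $\int\theta=2^{-n}$. On each interval, let $\Gamma_n$ be the value of $\Gamma$ at its left endpoint. Then $\Gamma_0=\Gamma(t_0)$, and $\Gamma_n\to\Gamma$ uniformly in $L^2$.

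On each of the $2^n$ intervals, $\Gamma_n-\Gamma_{n-1}$ is constant and has norm at most $2^{-n/2}$. By (4), $\|e^{tA}(\Gamma_n-\Gamma_{n-1})\|_S\lesssim2^{n/4}2^{-n/2}$. Sum over $n$. ∎

### Cutoffs and translates

Fix a smooth even $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Put $P_L=\chi(D/L)$ and $Q_L=1-P_L$. For a kernel $k$, write $k_L(x)=Lk(Lx)$. Throughout, $\Lambda\ge16$ is an absolute constant, fixed in the proof of Lemma 3.

Let $F^y(t,x)=F(t,x+y)$. We write $F\prec F_1\cdots F_n$ if
$$
|F|\le\int|F_1^{y_1}|\cdots|F_n^{y_n}|\,d\mu(y)
$$
for a positive measure $\mu$ of mass $O(1)$ that does not depend on $(t,x)$. Such relations can be multiplied and composed. They are preserved when $F$ is convolved with a kernel of $L^1$ norm $O(1)$.

For example, $P_LF\prec F$ and $Q_LF\prec F$. If $F$ has spectrum in $|\xi|\le6L$, then $F_x\prec LF$. For $L\ge1$ we also have $\langle D\rangle P_LF\prec LF$, by the inequality $\|\check m\|_1^2\lesssim\|m\|_2\|m'\|_2$.

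Given a solution $U=(u,p)$, we measure the overlap of a function $w$ with $u$ by
$$
B(w)=\sup_{y\in\mathbb R}\|u^yw\|_{L^2_{t,x}}.
$$
This is finite for $w\in C(J;L^2)$, since $u$ is bounded. By Minkowski's inequality, $w'\prec w$ implies $B(w')\lesssim B(w)$.

### An averaging kernel

Let $\Pi(x)=1/(\pi(1+x^2))$ be the Poisson kernel. Let $\kappa$ be its convolution with a Fejér kernel, so that $\hat\kappa(\xi)=(1-2|\xi|)_+e^{-|\xi|}$. Then $\kappa$ is even, $\int\kappa=1$ and $\kappa\gtrsim\Pi$.

For $M\ge L$, the semigroup law gives $\Pi_M*\Pi_L\le2\Pi_L$, and hence $\Pi_M*\kappa_L\le2\kappa_L$. So if $|k|\lesssim\Pi$ and $M\ge L$, Cauchy–Schwarz gives
$$
|k_M*F|^2\lesssim\Pi_M*|F|^2,\qquad \kappa_L*|k_M*F|^2\lesssim\kappa_L*|F|^2. \tag{5}
$$

## 3. The two estimates

Let $U$ solve (3) on $J$. For a frequency $L$, put
$$
v=P_Lu,\qquad r=\langle D\rangle P_Lp,\qquad G=P_Lf(u)-f(v).
$$
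These functions are smooth in $x$. They satisfy $v_t=r_x$ and $r_t=(v-v_{xx}+f(v)+G)_x$. Direct differentiation gives the local energy identity
$$
e_t=j_x+r\cdot G_x, \tag{6}
$$
where
$$
e=\tfrac12\big(|r|^2+|v|^2+|v_x|^2\big)+\tfrac14|v|^4,\qquad j=r\cdot(v-v_{xx}+f(v))+v_x\cdot r_x.
$$
Define the low-frequency energy and its *leakage* by
$$
\mathcal E_L(t)=\int e\,dx=\tfrac12\|P_LU\|_{H^1}^2+\tfrac14\|P_Lu\|_4^4,\qquad \sigma_L=\|\kappa_L*(r\cdot G_x)\|_{L^1_{t,x}}.
$$
By (6), $\mathcal E_L$ varies by at most $\sigma_L$ on $J$.

Throughout this section we assume that $E\ge1$ and $0<\varepsilon\le1$ satisfy
$$
\sup_J\big(\mathcal E_L+L^2\|Q_LU\|_2^2\big)\le C_0E,\qquad E\le\varepsilon^2L,\qquad |J|^{1/4}E^{1/2}\le\varepsilon L, \tag{7}
$$
where $C_0$ depends only on $\chi$.

**Lemma 2 (overlap controls leakage).** *Under (7),*
$$
\sigma_L\lesssim\varepsilon L^2\,\|Q_{L/\Lambda}U\|_{L^4_tL^\infty_x}\,B(Q_{L/\Lambda}u).
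$$

*Proof.* Let $\ell=P_{L/\Lambda}u$ and $(h,\tilde h)=Q_{L/\Lambda}U$. The spectrum of $\ell$ lies in $|\xi|\le L/8$. Thus $u=\ell+h$, $v=\ell+P_Lh$ and $P_Lf(\ell)=f(\ell)$. Expanding $f$ about $\ell$, and using $\ell,h\prec u$, gives
$$
G=G_1+G_2,\qquad G_1=P_L\big(f'(\ell)h\big)-f'(\ell)P_Lh,\qquad G_2\prec h\,u\,h,
$$
where $f'(\ell)h=2|\ell|^2h+\ell^2\bar h$. We have
$$
G_1(x)=\int\check\chi_L(y)\,\big[f'(\ell(x-y))-f'(\ell(x))\big]h(x-y)\,dy.
$$
The fundamental theorem of calculus gives $LG_1\prec\ell_x\,\ell\,h\prec v_x\,u\,h$. Both $G_1$ and $G_2$ have spectrum in $|\xi|\le6L$, so
$$
\partial_xG_1\prec v_x\,u\,h,\qquad \partial_xG_2\prec L\,h\,u\,h.
$$

The coefficients of $f'(\ell)$ have spectrum in $|\xi|\le L/4$, so the commutator $G_1$ has spectrum in $|\xi|\ge3L/4$. Since $\kappa_L$ has spectrum in $|\xi|\le L/2$, it follows that $\kappa_L*(P_{L/\Lambda}r\cdot\partial_xG_1)=0$. In the term containing $G_1$ we may therefore replace $r$ by $Q_{L/\Lambda}r=\langle D\rangle P_L\tilde h\prec L\tilde h$. Hence
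$$
\kappa_L*(r\cdot\partial_xG_1)\prec L\,v_x\,\tilde h\,u\,h,\qquad \kappa_L*(r\cdot\partial_xG_2)\prec L\,r\,h\,u\,h.
$$
In each product, put the first function in $L^4_tL^2_x$, the second in $L^4_tL^\infty_x$, and the product of the last two in $L^2_{t,x}$. By (7), the first norm is $\lesssim|J|^{1/4}E^{1/2}\le\varepsilon L$. The last is at most $B(h)$. ∎

**Lemma 3 (leakage controls overlap).** *Assume (7) and $\sigma_L\le E$. Then for every $M\ge\Lambda L$,*
$$
\|Q_MU\|_S+\varepsilon^{-1}B(Q_Mu)\lesssim\|Q_MU(t_0)\|_2+\varepsilon B(Q_{M/\Lambda}u).
$$

*Proof.* **Step 1: the weight.** Let $\rho=\kappa_L*e$ and $a(t,x)=\int_{-\infty}^x\rho(t,x')\,dx'$. Then $0\le a\lesssim E$. We claim that
$$
|v|^2\lesssim\rho,\qquad|\rho_{xx}|\lesssim L^2\rho,\qquad|a_t|\lesssim L\rho+\|\kappa_L*(r\cdot G_x)\|_{L^1_x}, \tag{8}
$$
with constants independent of $\Lambda$.

Let $k$ be the Schwartz kernel of $P_2$. Then
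$$
v=k_L*v,\quad \rho_{xx}=L^2(k'')_L*\rho,\quad v_{xx}=L(k')_L*v_x,\quad r_x=L(k')_L*r.
$$
The first bound in (8) follows from (5) and $\Pi\lesssim\kappa$. The second follows from $\Pi_L*\rho\le2\rho$. For the third, $\|v\|_\infty\lesssim E^{1/2}\le L$ implies
$$
|j|\lesssim Le+L^{-1}\big(|v_{xx}|^2+|r_x|^2\big).
$$
So $|\kappa_L*j|\lesssim L\rho$ by (5), and (6) gives the bound on $a_t$.

**Step 2: the momentum identity.** Let $W=(w,\tilde w)\in C(J;L^2)$ have spectrum in $|\xi|\ge\Lambda L$. Suppose that $W_t=AW+(0,\mathcal Rg)$ with $g\in C(J;L^2)$. Put $\alpha=\partial_x^{-1}w$ and $\beta=\mathcal R^{-1}\tilde w$. Then $\alpha_t=\beta_x$ and $\beta_t=\alpha_x-\alpha_{xxx}+g$, so
$$
2(\alpha\cdot\beta)_t=\big(|\beta|^2+|\alpha|^2+3|w|^2-(|\alpha|^2)_{xx}\big)_x+2\alpha\cdot g.
$$
Multiply by $a$ and integrate over $J\times\mathbb R$:
$$
\iint\rho\,\big(|\beta|^2+|\alpha|^2+3|w|^2\big)=-2\Big[\int a\,\alpha\cdot\beta\,dx\Big]_{\partial J}+\iint\big(2a_t\,\alpha\cdot\beta+\rho_{xx}|\alpha|^2+2a\,\alpha\cdot g\big).
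$$
(To justify this, apply $P_K$ to $W$ and $g$ and let $K\to\infty$.) Now use (8), $\sigma_L\le E$ and $L\|\alpha\|_2+\|\beta\|_2\lesssim\|W\|_2$. We obtain
$$
\iint\rho\,(|\beta|^2+|w|^2)\lesssim\frac EL\Big(\|W\|_{L^\infty_tL^2_x}^2+\iint L|\alpha||g|\Big)+\iint\rho\,\big(L|\alpha||\beta|+L^2|\alpha|^2\big). \tag{9}
$$

Let $q$ be the kernel with $\hat q(\xi)=(1-\chi(2\xi))/(i\xi)$. It is the Heaviside function minus the primitive of a Schwartz function of integral one, so $|q|\lesssim\Pi$. We have $\Lambda L\alpha=q_{\Lambda L}*w$. Hence $L\alpha\prec w$, and (5) gives
$$
L^2\int\rho|\alpha|^2=L^2\int e\,(\kappa_L*|\alpha|^2)\lesssim\Lambda^{-2}\int\rho|w|^2.
$$
No constant so far in this proof depends on $\Lambda$. We fix $\Lambda$ so large that the last integral in (9) is absorbed by the left side.

The same argument applies with $a,\rho,e$ replaced by any spatial translate. Since $|v|^2\lesssim\rho$ and $E/L\le\varepsilon^2$, it bounds $\|v^yw\|_{L^2_{t,x}}$ uniformly in $y$. For the rest of $u$, (7) gives
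$$
\|(Q_Lu)^yw\|_{L^2_{t,x}}\le|J|^{1/4}\|Q_Lu\|_{L^\infty_tL^2_x}\|w\|_{L^4_tL^\infty_x}\lesssim\varepsilon\|W\|_S.
$$
Therefore
$$
B(w)^2\lesssim\varepsilon^2\Big(\|W\|_S^2+\iint L|\alpha||g|\Big). \tag{10}
$$

**Step 3: duality.** Take $W=Q_MU$ and $g=Q_Mf(u)$, and put $h=Q_{M/\Lambda}u$. Since $Q_Mf(u-h)=0$,
$$
g=Q_M\big(f(u)-f(u-h)\big)\prec u\,u\,h.
$$
Let $\mu$ be the measure in this relation, and set $\theta(t)=\int\|u^{y_2}h^{y_3}\|_{L^2_x}^2\,d\mu(y)$. Then $\int_J\theta\lesssim B(h)^2$. By Cauchy–Schwarz, for any $\varphi$,
$$
\int_{t_1}^{t_2}\!\!\int|\varphi||g|\lesssim B(\varphi)\Big(\int_{t_1}^{t_2}\theta\Big)^{1/2}. \tag{11}
$$

Let $\Gamma=e^{-tA}W$, and let $Z=(Z_1,Z_2)$ be a unit vector in $L^2\times L^2$ with spectrum in $|\xi|\ge M$. The group $e^{tA}$ commutes with $\mathcal R$ and with the exchange of components. So
$$
\frac d{dt}\langle\Gamma,Z\rangle=-\int g\cdot\varphi\,dx,
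$$
where $\varphi$ is the first component of the free wave $e^{tA}(\mathcal RZ_2,\mathcal RZ_1)$. By (10) with zero forcing and by (4), $B(\varphi)\lesssim\varepsilon$.

Taking the supremum over $Z$ in (11) gives $\|\Gamma(t_2)-\Gamma(t_1)\|_2^2\lesssim\varepsilon^2\int_{t_1}^{t_2}\theta$. By Lemma 1,
$$
\|W\|_S\lesssim\|W(t_0)\|_2+\varepsilon B(h).
$$
Finally, (10) and (11) with $\varphi=L\alpha\prec w$ give $B(w)^2\lesssim\varepsilon^2\|W\|_S^2+\varepsilon^2B(w)B(h)$. Thus $\varepsilon^{-1}B(w)\lesssim\|W\|_S+\varepsilon B(h)$. ∎

## 4. Proof of the theorem

Fix $0<\delta\le(2s-1)/4$. Constants may now depend on $s$, $\delta$ and an upper bound for $\|U(0)\|_{H^s}$. Let $N\ge N_0$, where $N_0$ is large in terms of these quantities. Set
$$
\varepsilon=N^{-\delta},\qquad E=N^{2-2s+\delta},\qquad \Phi(t)=\mathcal E_N(t)+N^{2-2s}\|Q_NU(t)\|_{H^s}^2.
$$
The function $\Phi$ is continuous, $\|U\|_{H^s}^2\lesssim\Phi$, and $\Phi(0)\lesssim N^{2-2s}=\varepsilon E$.

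**Claim.** *If $T\le N^{4s-7\delta}$, the solution exists on $[0,T]$, and $\Phi\le E$ there, then $\Phi\le E/2$ on $[0,T]$.*

Given the claim, continuity and the local theory show that the solution exists up to time $N^{4s-7\delta}$, with $\|U\|_{H^s}^2\lesssim E$. For arbitrary $T$, take $N=N_0(1+T)^{1/(4s-7\delta)}$. Then
$$
\mathcal N_s(T)\lesssim(1+T)^{\frac{2-2s+\delta}{4s-7\delta}},
$$
and the theorem follows by choosing $\delta$ small.

*Proof of the claim.* Let $n=\lceil8/\delta\rceil$ and $L_i=\Lambda^{2(i-n-1)}N$ for $0\le i\le n+1$. These finitely many frequencies are all comparable to $N$, and $L_{n+1}=N$.

Assumption (7) holds for each $L=L_i$ and each $J\subset[0,T]$. Its first part follows from $\Phi\le E$, because $P_L=P_LP_N$ for $L\le N/2$ and
$$
\|Q_LU\|_2\le L^{-1}\|P_NU\|_{H^1}+N^{-s}\|Q_NU\|_{H^s}.
$$
The other two parts follow from $E\le N^{1-3\delta}$ and $T^{1/4}E^{1/2}\le N^{1-5\delta/4}$.

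Define
$$
Y_i(J)=\sigma_{L_i}+L_i^2B(Q_{L_i}u)^2,
$$
with both terms computed on $J$. This quantity is subadditive in $J$. The two lemmas show that, for $i\le n$,
$$
Y_i(J)\le E\quad\Longrightarrow\quad Y_{i+1}(J)\lesssim\varepsilon^2E. \tag{12}
$$
Indeed, Lemma 3 with $L=L_i$ and $M=\Lambda L_i$ gives
$$
\|Q_MU\|_S\lesssim E^{1/2}/N,\qquad B(Q_Mu)\lesssim\varepsilon E^{1/2}/N.
$$
Now apply Lemma 2 with $L=L_{i+1}=\Lambda M$, and use $Q_{\Lambda M}u=Q_{\Lambda M}Q_Mu\prec Q_Mu$.

**Low frequencies.** We show by induction on $i\le n$ that $Y_i(J)\le E$ whenever $|J|\le N^{-4+i\delta}$.

For $i=0$, Sobolev embedding gives $\|U\|_2+\|U\|_\infty\lesssim E^{1/2}$. By Lemma 2 and $E\le N$,
$$
Y_0(J)\lesssim N^2\big(|J|^{3/4}E^{3/2}+|J|E^2\big)\lesssim N^{-1/2}E.
$$
To pass from $i$ to $i+1$, cut $J$ into at most $2/\varepsilon$ intervals of length at most $N^{-4+i\delta}$. Applying (12) to each gives $Y_{i+1}(J)\lesssim\varepsilon E$. For $N_0$ large, this closes the induction.

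Since $T\le N^{-4+n\delta}$, we have $Y_n([0,T])\le E$. By (12), $\sigma_N\lesssim\varepsilon^2E$ on $[0,T]$. Hence
$$
\sup_{[0,T]}\mathcal E_N\le\Phi(0)+\sigma_N\lesssim\varepsilon E. \tag{13}
$$

**High frequencies.** Because $Y_n([0,T])\le E$, Lemma 3 applies on $J=[0,T]$ with $L=L_n$. Let $M$ range over $\Lambda L,\Lambda^2L,\dots$. The numbers $x_M=\|Q_MU\|_S+B(Q_Mu)$ satisfy
$$
x_M\lesssim\|Q_MU(0)\|_2+\varepsilon B(Q_{M/\Lambda}u). \tag{14}
$$
By Plancherel's theorem,
$$
\|Q_NF\|_{H^s}^2\lesssim\sum_MM^{2s}\|Q_MF\|_2^2\lesssim\|F\|_{H^s}^2.
$$
Square (14), multiply by $M^{2s}$ and sum over $M\le K$. Since $\varepsilon$ is small, every $B$-term on the right except the first is absorbed by the left side. Letting $K\to\infty$ gives
$$
\sup_{[0,T]}\|Q_NU\|_{H^s}^2\lesssim\|U(0)\|_{H^s}^2+\varepsilon^2N^{2s}B(Q_Lu)^2\lesssim1+\varepsilon^2N^{2s-2}E\lesssim1.
$$
Together with (13), this gives $\Phi\lesssim\varepsilon E$ on $[0,T]$. For $N_0$ large the claim follows, and with it the theorem. ∎

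**Remark.** Our solutions coincide with those of [7], since uniqueness holds in all of $C([0,T];H^s)$. They also lie in the time-localized spaces $X_{s,b}$ of [7] for every $b\le1$, with Lipschitz dependence on bounded sets of data. Indeed, (3) shows that $e^{-tA}U\in C^1([0,T];H^s)$ with such dependence, and the modulation weight defining $X_{s,b}$ satisfies $\big||\tau|-|\omega(\xi)|\big|\le|\tau\pm\omega(\xi)|$.

## References

1. J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Internat. Math. Res. Notices (1998), 253–283.
2. M. Christ and A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.
3. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Almost conservation laws and global rough solutions to a nonlinear Schrödinger equation*, Math. Res. Lett. 9 (2002), 659–682.
4. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.
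5. B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schrödinger equation when $d\ge3$*, J. Amer. Math. Soc. 25 (2012), 429–463.
6. *Global well-posedness and scattering for defocusing nonlinear Schrödinger equations on $\mathbb R^2$ at almost critical regularity*, preprint (2026), arXiv:2612.17276.
7. L. G. Farah and F. Linares, *Global rough solutions to the cubic nonlinear Boussinesq equation*, J. London Math. Soc. 81 (2010), 241–254; arXiv:0809.3471.
8. L. G. Farah and H. Wang, *Global solutions in lower order Sobolev spaces for the generalized Boussinesq equation*, Electron. J. Differential Equations 2012, No. 41, 1–13; arXiv:1009.5726.
9. M. Ifrim and D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, arXiv:2205.12212.
10. C. Kenig, G. Ponce and L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.
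11. F. Linares, *Global existence of small solutions for a generalized Boussinesq equation*, J. Differential Equations 106 (1993), 257–293.
12. C. Muñoz, F. Poblete and J. C. Pozo, *Scattering in the energy space for Boussinesq equations*, arXiv:1707.02616.
13. F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 261–290; arXiv:0712.4076.
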